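\documentclass[letterpaper,12pt]{article}
\usepackage{natbib} \bibpunct{(}{)}{;}{a}{}{,}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Ahat}{\hat{A}}
\newcommand{\Fhat}{\hat{F}}
\newcommand{\Uhat}{\hat{U}}
\newcommand{\Vhat}{\hat{V}}
\newcommand{\Xhat}{\hat{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RDPG}{\operatorname{RDPG}}
\newcommand{\ASE}{\operatorname{ASE}}
\newcommand{\dGM}{d_{\mathrm{GM}}}
\newcommand{\inlaw}{\xrightarrow{\mathcal{L}}}
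\newcommand{\inprob}{\xrightarrow{P}}

\begin{document}

\title{A Short Proof of Bootstrap Consistency\\ for Networks with Latent Space Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic question about latent space networks is whether estimated latent positions can be resampled as if they were the true ones. Levin and Levina showed that they can, for smooth U-statistics under the random dot product graph. Here we give a short, self-contained proof. One polar decomposition shows that the adjacency spectral embedding is close to the least squares regression of the adjacency matrix on the true positions. Hoeffding's inequality then bounds the embedding error in any fixed direction, and this one bound controls both terms of a Taylor expansion. We use no eigenvector perturbation theorem and no earlier result on spectral embeddings. The proof requires no new assumptions and weakens the condition on the bootstrap weights. We also correct the centering in one part of the original statement, and recover the companion result on resampling whole networks.
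\end{abstract}

\section{Introduction} \label{sec:intro}

Many summaries of a latent space network, subgraph densities among them, have conditional expectations that are U-statistics in the latent positions. \citet{LL} proposed to bootstrap such a statistic by embedding the network spectrally and resampling the embedded points. Their main result, Theorems 1 and 2 of that paper, says that under the random dot product graph \citep{YS} the embedding error is invisible at the $n^{-1/2}$ scale, both in the statistic and in its bootstrap replicates. This is not immediate, since each position is itself estimated with an error of order $n^{-1/2}$. The errors have to cancel.

The closest earlier argument is that of \citet[][Lemma 3]{TASLP}, who proved this cancellation for sample averages when the second moment matrix of the positions has distinct eigenvalues. \citet{LL} allow repeated eigenvalues and weighted U-statistics, and \citet[][Section 5.1]{ATP} consider U-statistics under the generalized random dot product graph. The proof of \citet{LL} imports a row-wise error bound from \citet{LSTAP} and five further spectral estimates, and then proceeds through four lemmas. Much of the effort goes into aligning the eigenvectors of the adjacency matrix with their population counterparts by the theorem of \citet{DK}, and showing that the aligning rotation nearly commutes with the eigenvalues. This is the usual way to analyze spectral embeddings, from the survey of \citet{survey} to recent work such as \citet{PH}. \citet{CTP} combine it with a matrix series.

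We give a proof in which these steps do not arise, because the population matrix is never diagonalized. It consists of three short lemmas. Beyond basic linear algebra and calculus, they use only Hoeffding's inequality and a net of the unit sphere.

\subsection{Spectral Embedding and Least Squares}

Let $A$ be the adjacency matrix, let $X$ and $\Xhat$ hold the true and estimated positions, and put $\Sigma=X^TX$. Take the polar decomposition $\Xhat^TX=QB$, with $Q$ orthogonal and $B$ positive semidefinite. The discarded part $A-\Xhat\Xhat^T$ of the adjacency matrix nearly annihilates $X$, so
\begin{equation*}
\Xhat QB=\Xhat\Xhat^TX\approx AX
\qquad\text{and}\qquad
B^2=X^T\Xhat\Xhat^TX\approx X^TAX\approx\Sigma^2 .
\end{equation*}
The second relation gives $B\approx\Sigma$, and the first then gives $\Xhat Q\approx AX\Sigma^{-1}$, which is linear in the edges (Lemma~\ref{lem:expand}). Hence the error $\Xhat Q-X$ has size $O(\sqrt{\log n/n})$ along any fixed unit vector (Lemma~\ref{lem:direction}). Along the gradient of the statistic, this bounds the linear term of a Taylor expansion. Along the coordinate vectors, it bounds the remainder. Allowing arbitrary weights then covers the statistic and both bootstrap schemes at once (Lemma~\ref{lem:weights}).

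Several ingredients have precedents. The Taylor expansion is the strategy of \citet{TASLP} and \citet{LL}. The approximation $\Xhat Q\approx AX\Sigma^{-1}$ is known \citep[][Theorem 2.1]{TP}, and our contribution is its short derivation and the way it is used. Aligning factors instead of eigenvectors is standard in low-rank optimization \citep{Tu}, and recovering a factor of a matrix $M$ from $MX$ and $X^TMX$ is the idea of the Nystr\"om method \citep[see][]{HMT}. Bounds in a fixed direction, which contain entrywise bounds as a special case, were obtained for singular vectors under Gaussian noise by \citet{KX}.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:ustat} states the main results, Section~\ref{sec:netboot} treats whole networks, and Section~\ref{sec:conclusion} discusses the scope of the argument. Appendices~\ref{apx:tech} and~\ref{apx:main} contain the proof of the main results, and Appendix~\ref{apx:wasser} the proof for whole networks.

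\section{Background and Preliminaries} \label{sec:prelim}

We first describe the model, and then recall what is true when the latent positions are observed.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and $\calC^n_m$ for the set of strictly increasing tuples in $[n]^m$. If $Z\in\bbR^{n\times d}$ has rows $Z_1,\dots,Z_n$ and $c\in[n]^m$, then $Z_c=(Z_{c_1},\dots,Z_{c_m})$. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. Constants $C$ depend only on the distribution $F$ and the kernel $h$ below, and may differ between occurrences.

\subsection{The Random Dot Product Graph}

Let $F$ be a distribution on $\bbR^d$ such that $0\le x^Ty\le1$ for all $x,y$ in $K=\supp F$. In particular, $K$ is a compact subset of the unit ball. As in \citet{LL}, the matrix $\Delta=\int xx^T\,dF(x)$ is assumed invertible.

\begin{definition}[Random dot product graph]
We write $(A,X)\sim\RDPG(F,n)$ if the rows $X_1,\dots,X_n$ of $X$ are i.i.d.\ from $F$, and $A$ is a symmetric matrix with zero diagonal whose entries $A_{ij}$, $i<j$, are independent Bernoulli$(X_i^TX_j)$ variables given $X$.
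\end{definition}

\begin{definition}[Adjacency spectral embedding]
Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $A$ of largest magnitude, with orthonormal eigenvectors $v_1,\dots,v_d$. Then $\Xhat=\ASE(A,d)$ is the $n\times d$ matrix with columns $|\lambda_k|^{1/2}v_k$.
\end{definition}

The empirical distributions of the rows of $X$ and $\Xhat$ are denoted $F_n$ and $\Fhat_n$. In almost sure statements, $X_1,X_2,\dots$ is a single i.i.d.\ sequence, and the edges may be coupled across $n$ in any way.

\subsection{Bootstrapping U-statistics}

Let $h:(\bbR^d)^m\to\bbR$ be symmetric in its arguments and continuous on $K^m$. For a distribution $F'$ on $K$, put
\begin{equation*}
\theta(F')=\int h\,dF'^{\,m},\qquad
g_{F'}(z)=\int h(z,\cdot)\,dF'^{\,m-1}-\theta(F'),\qquad
\zeta_1(F')=\int g_{F'}^2\,dF',
\end{equation*}
and abbreviate $\theta=\theta(F)$ and $\zeta_1=\zeta_1(F)$. Let $\xi_1,\dots,\xi_n$ be i.i.d.\ uniform on $[n]$, and let $\bbW=(\bbW_c)_{c\in\calC^n_m}$ be random weights, all independent of $(A,X)$. With $X^*_i=X_{\xi_i}$, the U-statistic, its resampled version and its weighted version are
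\begin{equation} \label{eq:stats}
U_n=\frac{1}{\binom nm}\sum_{c\in\calC^n_m}h(X_c),\qquad
V^*_n=\frac{1}{\binom nm}\sum_{c\in\calC^n_m}h(X^*_c),\qquad
U^*_n=\frac{1}{\binom nm}\sum_{c\in\calC^n_m}\bbW_c\,h(X_c).
\end{equation}
Only a fraction $O(1/n)$ of the tuples in $[n]^m$ repeat an index, so $|\theta(F_n)-U_n|\le C/n$. The classical limit theorems \citep{Hoe48,BF} are
\begin{align}
\sqrt n\,(U_n-\theta)&\inlaw\calN(0,m^2\zeta_1), \label{eq:clt}\\
\sqrt n\,(V^*_n-\theta(F_n))&\inlaw\calN(0,m^2\zeta_1)\quad\text{given $X$, almost surely.} \label{eq:bootclt}
\end{align}
We recall why they hold for every $m$. By Hoeffding's projection \citep[][Sections 5.2 and 5.3]{Serfling}, the U-statistic of an i.i.d.\ sample $Z_1,\dots,Z_n$ from $F'$ is within $C/n$ of $\theta(F')+(m/n)\sum_ig_{F'}(Z_i)$ in $L^2$, where $C$ depends only on $m$ and $\max_{K^m}|h|$. Almost surely $F_n\to F$ weakly, and then $\zeta_1(F_n)\to\zeta_1$ because $h$ is bounded and continuous on $K^m$. Lindeberg's theorem with $F'=F$ and $F'=F_n$ gives the two limits. When $\zeta_1=0$, Chebyshev's inequality does.

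\section{Bootstrapping Latent Position U-statistics} \label{sec:ustat}

Define the plug-in statistics $\Uhat_n$, $\Vhat^*_n$ and $\Uhat^*_n$ by replacing $X$ with $\Xhat$ in~\eqref{eq:stats}, keeping the same $\xi$ and $\bbW$. We impose the two conditions that \citet{LL} place on the kernel, except that continuity of the Hessian is not needed.

\begin{assumption} \label{as:inv}
$h(Qx_1,\dots,Qx_m)=h(x_1,\dots,x_m)$ for all $x_1,\dots,x_m\in\bbR^d$ and all orthogonal $Q$.
\end{assumption}

\begin{assumption} \label{as:smooth}
On some neighborhood of $K^m$, the kernel $h$ is twice differentiable with bounded Hessian.
\end{assumption}

The first result is Theorem 1 of \citet{LL}, with an explicit rate.

\begin{theorem} \label{thm:ustat}
Let $(A,X)\sim\RDPG(F,n)$ and $\Xhat=\ASE(A,d)$, and let $h$ be a symmetric kernel satisfying Assumptions~\ref{as:inv} and~\ref{as:smooth}. Then $|\Uhat_n-U_n|\le Cn^{-1}\log n$ with probability at least $1-Cn^{-2}$. In particular, $\sqrt n\,(\Uhat_n-U_n)\to0$ almost surely.
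\end{theorem}

Together with~\eqref{eq:clt} and the almost sure convergence $\theta(F_n)\to\theta$, this yields the following.

\begin{corollary} \label{cor:clt}
In the same setting, $\Uhat_n\to\theta$ almost surely and $\sqrt n\,(\Uhat_n-\theta)\inlaw\calN(0,m^2\zeta_1)$.
\end{corollary}

For the weighted bootstrap, \citet{LL} require $\max_c|\bbW_c|=o(\sqrt n/\log^2n)$. The following weaker condition suffices.

\begin{assumption} \label{as:weights}
The root mean square weight $\omega_n=\bigl(\binom nm^{-1}\sum_c\bbW_c^2\bigr)^{1/2}$ is $o_P(\sqrt n/\log n)$.
\end{assumption}

The second result is their Theorem 2. Both theorems are proved in Appendix~\ref{apx:main}.

\begin{theorem} \label{thm:boot}
In the setting of Theorem~\ref{thm:ustat}, the following hold.
\begin{enumerate}
\item We have $\sqrt n\,(\Vhat^*_n-V^*_n)\inprob0$, and
\begin{equation*}
\sqrt n\,(\Vhat^*_n-\theta(\Fhat_n))\inlaw\calN(0,m^2\zeta_1)\quad\text{given $A$, almost surely.}
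\end{equation*}
The same limit holds with $\Uhat_n$ in place of $\theta(\Fhat_n)$.

\item Under Assumption~\ref{as:weights}, $\sqrt n\,(\Uhat^*_n-U^*_n)\inprob0$. Hence if $U_n^*$ is distributionally consistent in the sense of \citet{LL}, that is, if $\sqrt n\,(U^*_n-\theta)\inlaw\calN(0,m^2\zeta_1)$, then
\begin{equation*}
\sqrt n\,(\Uhat^*_n-\theta)\inlaw\calN(0,m^2\zeta_1).
\end{equation*}
Likewise, if the law of $\sqrt n\,(U^*_n-U_n)$ given $X$ converges to $\calN(0,m^2\zeta_1)$ in probability, then so does the law of $\sqrt n\,(\Uhat^*_n-\Uhat_n)$ given $A$.
\end{enumerate}
\end{theorem}

\begin{remark}[The centering] \normalfont
In the arXiv version of \citet{LL}, part 1 is printed with center $\theta$. This has to be read as the parameter of the distribution being resampled, as above. Indeed, write
\begin{equation*}
\sqrt n\,(\Vhat^*_n-\theta(F))=\sqrt n\,(\Vhat^*_n-\Uhat_n)+\sqrt n\,(\Uhat_n-\theta(F)).
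\end{equation*}
The last term is a function of $A$. Conditioning on $A$ in the characteristic function, and using part 1 and Corollary~\ref{cor:clt}, shows that the left side converges to $\calN(0,2m^2\zeta_1)$. The same is then true of $\sqrt n\,(V^*_n-\theta(F))$. So with the population center the variance doubles, even when the positions are observed.
\end{remark}

\section{Generating Network Bootstrap Samples} \label{sec:netboot}

The same spectral estimate gives Theorem 5 of \citet{LL}, on resampling whole networks. Given $A$ and $\xi$, let $\Ahat^*$ be a graph with independent edges, whose probabilities are $\Xhat_{\xi_i}^T\Xhat_{\xi_j}$ truncated to $[0,1]$.

\begin{definition}[Graph matching distance]
For graphs $A_1,A_2$ on $[n]$, let $\dGM(A_1,A_2)$ be the fraction of vertex pairs on which they disagree, minimized over relabelings of $A_2$. For random graphs and $p\ge1$, let $W_p^p(A_1,A_2)$ be the infimum of $\E\,\dGM^p(A_1,A_2)$ over all couplings.
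\end{definition}

\begin{theorem} \label{thm:wasser}
Let $(A,X)$ and $(H,Z)$ be independent draws from $\RDPG(F,n)$. For every $p\ge1$,
\begin{equation*}
W_p^p(\Ahat^*,H)\le C\,(n^{-1/2}+n^{-1/d})\log n .
\end{equation*}
With probability at least $1-Cn^{-2}$, this also holds for the conditional law of $\Ahat^*$ given $A$.
\end{theorem}

The proof, in Appendix~\ref{apx:wasser}, uses the coupling of \citet{LL}, with Lemma~\ref{lem:direction} replacing the row-wise bound that they import.

\section{Discussion and Conclusion} \label{sec:conclusion}

The proof uses one property of the embedding: after a rotation, its error is $O(\sqrt{\log n/n})$ in each direction chosen without looking at the edges. Theorems~\ref{thm:ustat}--\ref{thm:wasser} therefore hold for any estimator that satisfies Lemma~\ref{lem:direction}.

That lemma is easy because, for fixed $F$, the entire remainder in the least squares approximation is no larger than the bound on one row of the linear term. This is no longer so when the edge probabilities tend to zero, and we have not treated the sparse variants in Theorems 3 and 4 of \citet{LL}. It would be interesting to find an equally short argument in that regime.

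\appendix

\section{Technical Results} \label{apx:tech}

The two lemmas in this appendix contain all of the spectral analysis. Let $\Xhat^TX=QB$ be a polar decomposition, with $Q$ orthogonal and $B$ symmetric positive semidefinite, and set
\begin{equation*}
D=\Xhat Q-X,\qquad E=A-XX^T,\qquad \Sigma=X^TX,\qquad \delta=\lambda_{\min}(\Delta)/2 .
\end{equation*}
We always have $\|X\|\le\sqrt n$ and $\|\Xhat\|=\|A\|^{1/2}\le\sqrt n$. The first lemma is deterministic.

\begin{lemma} \label{lem:expand}
If $\lambda_{\min}(\Sigma)\ge\delta n$, $\|E\|\le6\sqrt n$ and $n>144/\delta^2$, then
\begin{equation*}
\|D-EX\Sigma^{-1}\|\le\frac{C}{\sqrt n}\left(1+\frac{\|X^TEX\|}{n}\right).
\end{equation*}
\end{lemma}

\begin{proof}
By Weyl's inequality, $A$ has $d$ eigenvalues that are at least $\delta n-\|E\|>\|E\|$, and the others lie in $[-\|E\|,\|E\|]$. So $R=A-\Xhat\Xhat^T$ is the part of the spectral decomposition of $A$ belonging to these other eigenvalues. Thus $\|R\|\le\|E\|$ and $RA=R^2$, whence $RXX^T=R(R-E)$ and
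\begin{equation} \label{eq:RX}
\|RX\|=\|R(R-E)X\Sigma^{-1}\|\le C\sqrt n .
\end{equation}
Multiplying $\Xhat\Xhat^T=XX^T+E-R$ by $X$ on the right, and then by $X^T$ on the left, gives
\begin{equation} \label{eq:two}
\Xhat QB=X\Sigma+EX-RX,\qquad\quad B^2=\Sigma^2+X^TEX-X^TRX .
\end{equation}
We pass from $B^2$ to $B$ by a standard inequality for square roots \citep{vHA}, whose proof takes one line. If $v$ is a unit eigenvector of $B-\Sigma$ with eigenvalue $\mu$, then
\begin{equation*}
v^T(B^2-\Sigma^2)v=v^TB(B-\Sigma)v+v^T(B-\Sigma)\Sigma v=\mu\,v^T(B+\Sigma)v .
\end{equation*}
Since $v^T(B+\Sigma)v\ge\delta n$, Equation~\eqref{eq:RX} and the second identity in~\eqref{eq:two} yield
\begin{equation} \label{eq:B}
\|B-\Sigma\|\le\frac{\|B^2-\Sigma^2\|}{\delta n}\le C\left(1+\frac{\|X^TEX\|}{n}\right).
\end{equation}
The first identity in~\eqref{eq:two} rearranges to
\begin{equation*}
D-EX\Sigma^{-1}=\bigl(\Xhat Q(\Sigma-B)-RX\bigr)\Sigma^{-1},
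\end{equation*}
and \eqref{eq:RX} and \eqref{eq:B} bound the right side as claimed.
\end{proof}

For the second lemma we need two textbook facts. First, a sum of independent centered variables, lying in intervals of lengths $b_k$, exceeds $t$ in absolute value with probability at most $2\exp(-2t^2/\sum_kb_k^2)$ \citep{Hoe63}. Second, there is a set of at most $9^n$ unit vectors $a\in\bbR^n$ such that $\|M\|\le2\max_a|a^TMa|$ for every symmetric $M$ \citep[][Lemmas 5.2 and 5.4]{Ver}.

\begin{lemma} \label{lem:direction}
Let $u\in\bbR^n$ be a random vector that is conditionally independent of $A$ given $X$. With probability at least $1-Cn^{-3}$,
\begin{equation*}
\|u^TD\|\le C\|u\|\sqrt{\frac{\log n}{n}} .
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Hoeffding's inequality for the $d^2$ entries of $\Sigma-n\Delta$ shows that $\lambda_{\min}(\Sigma)\ge\delta n$ outside an event of exponentially small probability.

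Now condition on $(X,u)$. For unit vectors $a$ and $b$,
\begin{equation*}
a^TEb=\sum_{i<j}(a_ib_j+a_jb_i)E_{ij}-\sum_ia_ib_i\|X_i\|^2 .
\end{equation*}
The last sum is at most $1$ in absolute value. In the first, the $E_{ij}$ are independent centered Bernoulli variables, and the squared coefficients add up to at most $2$. Therefore
\begin{equation} \label{eq:hoeff}
\Pr\bigl[\,|a^TEb|>1+t \mid X,u\,\bigr]\le2e^{-t^2}.
\end{equation}
Taking $t=2\sqrt n$ and a union bound over the $9^n$ vectors above gives $\|E\|\le6\sqrt n$, except with probability $2e^{-n}$. Next take $t=\sqrt{3\log n}$, with $a$ and $b$ ranging over the directions of $u$ and of the columns of $X$. These columns have norm at most $\sqrt n$, so except with probability $Cn^{-3}$,
\begin{equation*}
\|X^TEX\|\le Cn\sqrt{\log n}\qquad\text{and}\qquad\|u^TEX\|\le C\|u\|\sqrt{n\log n}.
\end{equation*}
The claim now follows from Lemma~\ref{lem:expand}, because
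$\|u^TD\|\le\|u^TEX\|/(\delta n)+\|u\|\,\|D-EX\Sigma^{-1}\|$.
\end{proof}

The matrix $D$ does not depend on $u$. A union bound over the coordinate vectors thus shows that, with probability at least $1-Cn^{-2}$, its rows satisfy
\begin{equation} \label{eq:rows}
\max_i\|D_i\|\le C\sqrt{\frac{\log n}{n}} .
\end{equation}

\section{Proof of Theorems~\ref{thm:ustat} and~\ref{thm:boot}} \label{apx:main}

Every statistic in the two theorems is a weighted sum of kernel values. For real weights $w=(w_c)_{c\in[n]^m}$, define
\begin{equation*}
T_w(Z)=\sum_{c\in[n]^m}w_c\,h(Z_c),\qquad\quad
\ell_i=\sum_{k=1}^m\ \sum_{c\,:\,c_k=i}|w_c| ,
\end{equation*}
so that $\ell\in\bbR^n$ records the total weight carried by each vertex.

\begin{lemma} \label{lem:weights}
Let $h$ satisfy Assumptions~\ref{as:inv} and~\ref{as:smooth}, and let $w$ be independent of $(A,X)$. With probability at least $1-Cn^{-2}$,
\begin{equation*}
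\sqrt n\,|T_w(\Xhat)-T_w(X)|\le C\|\ell\|\log n .
\end{equation*}
\end{lemma}

\begin{proof}
Let $G\in\bbR^{n\times d}$ be the gradient of $T_w$ at $X$. As $\nabla h$ is bounded on the compact set $K^m$, the $i$-th row of $G$ has norm at most $C\ell_i$. Each column of $G$ thus has norm at most $C\|\ell\|$, and is a function of $(X,w)$. Applying Lemma~\ref{lem:direction} to these $d$ columns, we find that with probability at least $1-Cn^{-2}$, both \eqref{eq:rows} and
\begin{equation*}
|\tr G^TD|\le C\|\ell\|\sqrt{\frac{\log n}{n}}
\end{equation*}
hold. By compactness, the neighborhood in Assumption~\ref{as:smooth} contains all points within some fixed distance of $K^m$. By~\eqref{eq:rows}, for large $n$ it contains every segment from $X_c$ to $X_c+D_c$. Taylor's theorem, applied to each term, gives
\begin{equation*}
|T_w(X+D)-T_w(X)-\tr G^TD|\le C\,\frac{\log n}{n}\sum_c|w_c|\le C\|\ell\|\frac{\log n}{\sqrt n},
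\end{equation*}
since $\sum_c|w_c|\le\sum_i\ell_i\le\sqrt n\,\|\ell\|$. Finally, $T_w(X+D)=T_w(\Xhat Q)=T_w(\Xhat)$ by Assumption~\ref{as:inv}.
\end{proof}

It remains to compute $\ell$ in each case.

\begin{proof}[Proof of Theorem~\ref{thm:ustat}]
Take $w_c=\binom nm^{-1}$ on $\calC^n_m$ and $w_c=0$ elsewhere. Then $\ell_i=m/n$ and $\|\ell\|=m/\sqrt n$, so Lemma~\ref{lem:weights} gives the stated bound. The Borel--Cantelli lemma gives almost sure convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boot}]
\emph{Part 1.} Let $w_c$ be the fraction of tuples $(j_1,\dots,j_m)\in\calC^n_m$ with $(\xi_{j_1},\dots,\xi_{j_m})=c$. Then $T_w(X)=V^*_n$ and $T_w(\Xhat)=\Vhat^*_n$. Each $j$ lies in a fraction $m/n$ of the tuples, so $\ell_i=mN_i/n$, where $N_i=\#\{j:\xi_j=i\}$ is Binomial$(n,1/n)$. Hence $\E\|\ell\|^2\le2m^2/n$. Let $\calB_n$ be the event on which the bound of Lemma~\ref{lem:weights} fails. By Markov's inequality, for every $\epsilon>0$,
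\begin{equation*}
\Pr\bigl[\sqrt n\,|\Vhat^*_n-V^*_n|>\epsilon\mid A,X\bigr]\le\Pr[\calB_n\mid A,X]+\frac{C\log^2n}{\epsilon^2n}.
\end{equation*}
The right side tends to zero almost surely, because its first term has summable expectations. In particular, $\sqrt n\,(\Vhat^*_n-V^*_n)\inprob0$.

The weights $w_c=n^{-m}$ also have $\ell_i=m/n$, so $\theta(\Fhat_n)-\theta(F_n)=O(n^{-1}\log n)$ almost surely. By Theorem~\ref{thm:ustat}, the same is true of $\Uhat_n-\theta(F_n)$. Since $\xi$ is independent of $(A,X)$, the limit~\eqref{eq:bootclt} holds given $(A,X)$, and Slutsky's theorem yields both claimed limits given $(A,X)$. These conditional laws depend only on $A$.

\emph{Part 2.} Take $w_c=\binom nm^{-1}\bbW_c$ on $\calC^n_m$ and $w_c=0$ elsewhere. By Cauchy--Schwarz,
\begin{equation*}
\ell_i^2\le\frac mn\binom nm^{-1}\sum_{c\ni i}\bbW_c^2,\qquad\text{so}\qquad\|\ell\|\le\frac{m\,\omega_n}{\sqrt n}.
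\end{equation*}
Lemma~\ref{lem:weights} and Assumption~\ref{as:weights} give $\sqrt n\,(\Uhat^*_n-U^*_n)\inprob0$, and Slutsky's theorem gives the unconditional limit. For the conditional one, put $S=\sqrt n\,(U^*_n-U_n)$ and $\hat S=\sqrt n\,(\Uhat^*_n-\Uhat_n)$. With Theorem~\ref{thm:ustat} we have $\hat S-S\inprob0$, so for every bounded Lipschitz $f$,
\begin{equation*}
\E[f(\hat S)\mid A]-\E[f(S)\mid X]=\E[f(\hat S)-f(S)\mid A,X]\inprob0. \qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{thm:wasser}} \label{apx:wasser}

\begin{proof}
Let $d_1$ be the Wasserstein $1$-distance on $\bbR^d$, and fix $(A,X)$. Draw i.i.d.\ pairs $(Z_i,\xi_i)$ with $Z_i\sim F$, $\xi_i$ uniform on $[n]$ and $\E\|Z_i-X_{\xi_i}\|=d_1(F_n,F)$. Generate $H$ from $Z$ and $\Ahat^*$ from $\xi$, using one uniform variable per vertex pair for both graphs. They then disagree on $\{i,j\}$ with conditional probability at most $|Z_i^TZ_j-\Xhat_{\xi_i}^T\Xhat_{\xi_j}|$. Since $\dGM^p\le\dGM$ and $K$ lies in the unit ball, the conditional law of $\Ahat^*$ satisfies
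\begin{equation*}
W_p^p(\Ahat^*,H)\le2d_1(F_n,F)+\max_{i,j}|\Xhat_i^T\Xhat_j-X_i^TX_j| .
\end{equation*}
By~\eqref{eq:rows}, the last term is at most $C\sqrt{\log n/n}$ with probability at least $1-Cn^{-2}$.

The first term is handled by the classical dyadic argument \citep{Dudley,FG}. For $0\le k\le L$, split $[-1,1]^d$ into $2^{kd}$ congruent cubes $J$. At level $k$ we have $\E\sum_J|F_n(J)-F(J)|\le\sum_J\sqrt{F(J)/n}\le2^{kd/2}n^{-1/2}$. Given a $1$-Lipschitz $f$, let $f_k$ equal, on each cube of level $k$, the value of $f$ at its center. Then $f_0$ is constant, $|f_k-f_{k-1}|\le C2^{-k}$ and $|f-f_L|\le C2^{-L}$. As $d_1(F_n,F)$ is the supremum of $\int f\,d(F_n-F)$ over such $f$, the choice $L=\lceil d^{-1}\log_2n\rceil$ gives
\begin{equation*}
\E\,d_1(F_n,F)\le C2^{-L}+\frac{C}{\sqrt n}\sum_{k=1}^L2^{k(d/2-1)}\le C\,(n^{-1/2}+n^{-1/d})\log n .
\end{equation*}
Changing one $X_i$ changes $d_1(F_n,F)$ by at most $2/n$, so it exceeds its mean by $t$ with probability at most $e^{-nt^2/2}$ \citep{McD}. Taking $t=2\sqrt{\log n/n}$ proves the conditional bound. Mixing the optimal couplings over the finitely many values of $A$, and using $\dGM\le1$ on the exceptional event, proves the unconditional one.
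\end{proof}

\end{document}
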